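\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\trans}{^\top}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Sparse potentially stable sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15B35, 15A18, 05C50, 93D05}
\keywords{Sign pattern; Potential stability; Refined inertia; Spectrally arbitrary pattern; Forcing}

\begin{abstract}
We show that there are irreducible potentially stable sign patterns of order $n$ with only $n+O(\sqrt n\log n)$ nonzero entries. This determines the minimum number of nonzero entries asymptotically and disproves a conjecture of Cavers. We also find irreducible sign patterns with $n+O((\sqrt n+d\log n)\log^2n)$ nonzero entries that allow every spectrum with at most $d$ distinct eigenvalues and, for $d\geq5$, every refined inertia.
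\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an $n\times n$ \emph{sign pattern}, that is, a matrix with entries in $\{+,-,0\}$. Define $Q(\A)$ to be the set of real matrices whose entries have the signs prescribed by $\A$. A matrix is \emph{stable} if all its eigenvalues have negative real part, and $\A$ is \emph{potentially stable} if $Q(\A)$ contains a stable matrix. The notion comes from models in economics and ecology in which only the signs of the interactions are known, and it reappears in the design of sparse control systems; see \cite{Bel,COV,JMOV} and the references there.

A basic question is how sparse a stable system can be if all its parts interact. Let $m_n$ denote the minimum number of nonzero entries in an irreducible potentially stable sign pattern of order $n$. Grundy, Olesky and van den Driessche \cite{GOV} determined $m_n$ for $n\leq6$ and proved that $m_n\leq 2n-1-\lfloor n/3\rfloor$ for larger $n$. Hambric, Li, Pelejo and Shi \cite{HLPS} showed that $m_7=11$. Cavers \cite{Cav} showed that $m_8=12$, gave further bounds, and conjectured that
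\begin{equation}\label{eq:conj}
m_n\geq\lceil 3n/2\rceil .
\end{equation}
Equality holds in \eqref{eq:conj} for $2\leq n\leq 8$, and all earlier constructions known to us respect this bound. In this paper we prove that
\[m_n=n+O(\sqrt n\log n).\]
Hence \eqref{eq:conj} fails for all large $n$, and $m_n/n\to1$. The same construction realises much more than stability, as we explain next.

\subsection{Patterns That Allow Many Spectra}

A pattern $\A$ \emph{allows} a polynomial if it is the characteristic polynomial of a matrix in $Q(\A)$. The following classes of $n\times n$ patterns have been widely studied \cite{COV,DJOV,EVV}:
\begin{itemize}
\item $\A$ is \emph{spectrally arbitrary} if it allows every real monic polynomial of degree $n$.
\item $\A$ is \emph{refined inertially arbitrary} if, whenever $n_++n_-+n_0+2n_p=n$, some matrix in $Q(\A)$ has $n_+$ eigenvalues with positive real part, $n_-$ with negative real part, $n_0$ equal to zero, and $2n_p$ that are nonzero and purely imaginary.
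\item $\A$ is \emph{inertially arbitrary} if the same holds when only $n_+$, $n_-$ and the sum $n_0+2n_p$ are prescribed.
\end{itemize}
Each property implies the next one, and the last implies potential stability. We recall two results on the sparsity of such patterns:
\begin{itemize}
\item An irreducible spectrally arbitrary sign pattern of order $n\geq3$ has at least $2n-1$ nonzero entries, and there are examples with $2n$ nonzero entries \cite{BMOV}.
\item Irreducible inertially arbitrary patterns can have fewer than $2n$ nonzero entries \cite{CVV}.
\end{itemize}

To move between stability and spectral arbitrariness, for $1\leq d\leq n$ we define $\PP_{n,d}$ to be the set of irreducible $n\times n$ sign patterns that allow every real monic polynomial of degree $n$ with at most $d$ distinct complex roots. Let $e_{n,d}$ be the minimum number of nonzero entries in a pattern in $\PP_{n,d}$. We prove that
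\[d-1\ \leq\ e_{n,d}-n\ =\ O\big((\sqrt n+d\log n)\log^2n\big).\]
For $d\geq\sqrt n$ the two bounds agree up to a factor $O(\log^3n)$. Taking $d=5$ shows that the minimum number of nonzero entries is $(1+o(1))n$ also for irreducible inertially arbitrary and refined inertially arbitrary patterns.

One step of our method resembles the work of Lin, Oblak and \v{S}migoc \cite{LOS} on the strong spectral property. They regard $AX-XA=0$ as a sparse linear system in the entries of $X$. The pattern of $A$ leaves only one or two terms in some of the equations, and these equations force the entries of $X$ one after another, whatever the values in $A$ are. When the graph of $A$ is a path, the forcing runs along the diagonals of $X$. Koljan\v{c}i\'c and Oblak \cite{KO} have carried this process over to non-symmetric matrices.

We run a similar process on the equation $AXB\trans=zX$, where $A$ and $B$ are $k\times k$ companion matrices, and we use the forcing chains themselves as building material. They become directed paths with $k^2$ vertices in total, and each vertex costs one nonzero entry. Only $2k-1$ equations remain after the forcing, and the fast Fourier transform encodes them with $O(k\log k)$ further entries. The spectrum is known in advance, since it consists of the products of the eigenvalues of $A$ and $B$.

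Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:forcing} develops the forcing process and turns its outcome into a matrix. Section~\ref{sec:stable} gives the bound on $m_n$, and Section~\ref{sec:few} gives the bound on $e_{n,d}$. Further examples and the remaining questions are collected in Section~\ref{sec:further}.

\subsection{Notation}

The \emph{digraph} of an $n\times n$ matrix or pattern has vertices $1,\ldots,n$ and an arc $(i,j)$ for each nonzero $(i,j)$-entry, loops included. The matrix or pattern is \emph{irreducible} if this digraph is strongly connected. We write $e(\A)$ for the number of nonzero entries of $\A$.

Polynomials are in the variable $z$ unless stated otherwise. The \emph{companion matrix} of $f=z^k+f_{k-1}z^{k-1}+\cdots+f_0$ has ones on the superdiagonal, last row $(-f_0,\ldots,-f_{k-1})$, and zeros elsewhere. A sequence $(y_i)$ \emph{obeys} $f$ if
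\[y_{i+k}+f_{k-1}y_{i+k-1}+\cdots+f_0y_i=0\]
whenever these terms are defined. We will often use the fact that a real monic polynomial has a real monic factor of every even degree not exceeding its own.

The spectral norm of a matrix $K$ is denoted by $\|K\|$. Logarithms are to base $2$, and all constants implied by $O(\cdot)$ are absolute.

\section{Conditions for patterns not to be in $\PP_{n,d}$}\label{sec:lower}

An irreducible pattern of order $n$ has at least $n$ nonzero entries. Two standard counting arguments show that somewhat more are needed. The first applies to every potentially stable pattern, and so to every pattern in $\PP_{n,d}$, since such a pattern allows $(z+1)^n$.

\begin{lemma}\label{lem:log}
$m_n\geq n-1+\log(n+1)$ for all $n\geq 2$.
\end{lemma}

\begin{proof}
Let $\A$ be irreducible and potentially stable. All coefficients of the characteristic polynomial of a stable real matrix are positive. Hence, for each $j=0,1,\ldots,n$, the digraph of $\A$ contains a union of disjoint cycles on exactly $j$ vertices. The arc sets of these unions are $n+1$ distinct elements of the binary cycle space of the underlying multigraph. This multigraph is connected, so its cycle space has $2^{e(\A)-n+1}$ elements.
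\end{proof}

The second argument is the one used for $d=n$ in \cite{BMOV}.

\begin{lemma}\label{lem:dim}
If $e(\A)<n+d-1$, then $\A\notin\PP_{n,d}$.
\end{lemma}

\begin{proof}
Suppose that $\A\in\PP_{n,d}$, and choose a spanning tree of the underlying multigraph. A positive diagonal similarity makes the $n-1$ entries on this tree equal to $\pm1$. The polynomials allowed by $\A$ therefore lie in the image of a polynomial map defined on $\R^{e(\A)-n+1}$. They include the polynomials
\[(z-\lambda_1)^{n-d+1}(z-\lambda_2)\cdots(z-\lambda_d),\qquad \lambda_1<\cdots<\lambda_d,\]
which form a semialgebraic set of dimension $d$. A polynomial map does not increase dimension \cite[Section~2.8]{BCR}, so $e(\A)-n+1\geq d$.
\end{proof}

The pattern of a matrix with the non-symmetric strong spectral property allows an open set of polynomials \cite{FHLS}. By the same count, an irreducible matrix with this property has at least $2n-1$ nonzero entries. Thus the property itself is unavailable for the patterns that we seek, although a forcing process like the one devised to verify it remains useful.

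\section{Forcing in the equation $AXB\trans=zX$}\label{sec:forcing}

Let $k\geq2$, and let $f$ and $g$ be real monic polynomials of degree $k$ with roots $\alpha_1,\ldots,\alpha_k$ and $\beta_1,\ldots,\beta_k$. Let $A$ and $B$ be their companion matrices. The map $X\mapsto AXB\trans$ on complex $k\times k$ matrices has the eigenvalues $\alpha_i\beta_j$. Its matrix $A\otimes B$ typically has $(2k-1)^2$ nonzero entries, almost four per row. To find a sparser matrix with the same spectrum, we examine the equation
\begin{equation}\label{eq:main}
AXB\trans=zX,\qquad X=\begin{bmatrix}x_{ij}\end{bmatrix}_{0\leq i,j\leq k-1},
\end{equation}
one entry at a time.

For $i,j\leq k-2$, only one term of $(AXB\trans)_{ij}$ survives, and the equation in this position is
\begin{equation}\label{eq:force}
x_{i+1,j+1}=z\,x_{ij}.
\end{equation}
We say that $x_{ij}$ \emph{forces} $x_{i+1,j+1}$, and write $x_{ij}\to x_{i+1,j+1}$. This rule does not depend on the coefficients of $f$ and $g$.

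Suppose that $f(0)g(0)\neq0$. Then $X$ extends uniquely to an array $(x_{ij})_{i,j\in\Z}$ whose columns obey $f$ and whose rows obey $g$. Moving the $k\times k$ window one step down and one step to the right replaces $X$ by $AXB\trans$. By the uniqueness of the extension, \eqref{eq:main} implies \eqref{eq:force} for all $i,j\in\Z$.

We follow $2k-1$ chains of forces, each leading from column $0$ to row $0$ or from row $0$ to column $0$. Their first and last entries form the vectors
\begin{align*}
\bx&=(x_{-1,0},\ldots,x_{-k,0},\ x_{0,-1},\ldots,x_{0,-(k-1)})\trans,\\
\by&=(x_{0,1},\ldots,x_{0,k},\ x_{1,0},\ldots,x_{k-1,0})\trans.
\end{align*}
By \eqref{eq:force} we have $\by=\Delta(z)\bx$, where
\[\Delta(z)=\diag(z,z^2,\ldots,z^k,\ z,z^2,\ldots,z^{k-1}).\]
The exponents in $\Delta(z)$ add up to $k^2$. The vector $\by$ can also be computed from $\bx$ without using $z$.

\begin{definition}\label{def:K}
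For arbitrary real monic $f$ and $g$ of degree $k$, let $K=K(f,g)$ be the $(2k-1)\times(2k-1)$ matrix of the linear map $\bx\mapsto\by$ given by the following two steps:
\begin{enumerate}
\item continue $x_{-k,0},\ldots,x_{-1,0}$ by the terms $x_{0,0},\ldots,x_{k-1,0}$, so that the sequence obeys $f$;
\item continue $x_{0,-(k-1)},\ldots,x_{0,-1},x_{0,0}$ by the terms $x_{0,1},\ldots,x_{0,k}$, so that the sequence obeys $g$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:k2}
Let $k=2$, $f=(z+1)^2$ and $g=(z-1)^2$. The three chains are
\[x_{-1,0}\to x_{0,1},\qquad x_{-2,0}\to x_{-1,1}\to x_{0,2},\qquad x_{0,-1}\to x_{1,0}.\]
Starting with $x_{0,0}=-2x_{-1,0}-x_{-2,0}$, the two steps of Definition~\ref{def:K} give
\[\Delta(z)-K=\begin{bmatrix}z+4&2&1\\6&z^2+3&2\\-3&-2&z\end{bmatrix}.\]
The determinant of this matrix is $(z+1)^4$.
\end{example}

\begin{lemma}\label{lem:det}
For all real monic $f$ and $g$ of degree $k$,
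\[\det\big(\Delta(z)-K(f,g)\big)=\prod_{i,j=1}^k(z-\alpha_i\beta_j).\]
In particular, if $g=(z-1)^k$, then this determinant equals $f^k$.
\end{lemma}

\begin{proof}
Both sides are monic of degree $k^2$ in $z$, and their coefficients are polynomials in the coefficients of $f$ and $g$. It is therefore enough to prove the identity on a nonempty open set of pairs $(f,g)$. We may thus assume that the $k^2$ products $\alpha_i\beta_j$ are distinct and nonzero.

Let $z$ be one of these products, and let $X\neq0$ satisfy \eqref{eq:main}. Extend $X$ to an array as above. Then $\Delta(z)\bx=\by=K\bx$.

Suppose that $\bx=0$. Column $0$ contains $k$ consecutive zeros, so it vanishes. In particular $x_{0,0}=0$, so row $0$ contains $k$ consecutive zeros and vanishes too. Every diagonal of $X$ starts in row $0$ or in column $0$, so \eqref{eq:force} forces all entries of $X$ to be zero. This contradiction shows that $\Delta(z)-K$ is singular. Hence the two sides have the same $k^2$ distinct roots.
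\end{proof}

The product in Lemma~\ref{lem:det} is the composed product of $f$ and $g$, which is classically expressed as a resultant \cite{BFSS}. The advantage of the present expression is that $z$ occurs only on the diagonal, with exponents that add up exactly to the degree.

The matrix $K$ is dense, but it is a short product of sparse matrices. This follows from the usual fast algorithms for polynomial arithmetic \cite{CT,GG}.

\begin{lemma}\label{lem:fast}
For each $k\geq2$ there is a positive integer $D=O(\log k)$ such that
\[K(f,g)=L_DL_{D-1}\cdots L_1\]
for all real monic $f$ and $g$ of degree $k$, where each $L_j$ is a real matrix with $O(k)$ rows and columns whose nonzero entries lie in a set of $O(k)$ positions. The sizes of the $L_j$ and these sets of positions depend only on $k$ and $j$.
\end{lemma}

\begin{proof}
Call a family of linear maps \emph{fast} if it has a factorisation of this kind. Selecting, copying or reordering $O(k)$ coordinates, and appending $O(k)$ zeros, are fast operations. A fast family stays fast if $O(k)$ further coordinates are carried along unchanged. A composition of a bounded number of fast families is fast.

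First we show that multiplying a polynomial of degree less than $k$ by a given real polynomial $h$ of degree less than $2k$ is fast. Let $\nu$ be a power of two with $3k\leq\nu<6k$. After appending zeros, the multiplication is a cyclic convolution of length $\nu$. Its matrix is $\Phi^{-1}\Lambda\Phi$, where $\Phi$ is the discrete Fourier transform and $\Lambda$ is a diagonal matrix that depends on $h$. By \cite{CT}, each of $\Phi$ and $\Phi^{-1}$ is a product of a permutation matrix and $\log\nu$ complex matrices with two nonzero entries in each row. Replacing each complex entry by a real $2\times2$ block gives the required real factorisation.

Now let $y_0,y_1,\ldots$ obey $f$. Put $Y(t)=\sum_iy_it^i$ and $f^*(t)=t^kf(1/t)$, so that $f^*(0)=1$. The recurrence says that $U=f^*Y$ is a polynomial of degree less than $k$. Therefore
\[U\equiv f^*\cdot(y_0+\cdots+y_{k-1}t^{k-1})\pmod{t^k},\qquad Y\equiv U\cdot h\pmod{t^{2k}},\]
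where $h$ is the power series $1/f^*$ truncated below degree $2k$. So $y_k,\ldots,y_{2k-1}$ are obtained from $y_0,\ldots,y_{k-1}$ by two multiplications and truncations. This shows that both steps of Definition~\ref{def:K} are fast, and hence so is $K$.
\end{proof}

Finally, we need to pass from polynomial matrices back to ordinary matrices while keeping count of the entries.

\begin{definition}
A \emph{shape} consists of positive integers $\ell_1,\ldots,\ell_r$ and a set $\F$ of triples $(a,b,i)$ with $1\leq a,b\leq r$ and $0\leq i<\ell_b$. Its \emph{order} is $N=\ell_1+\cdots+\ell_r$ and its \emph{cost} is $r+|\F|$. An $r\times r$ polynomial matrix $P$ \emph{has this shape} if
\[P_{ab}(z)=\delta_{ab}\,z^{\ell_a}-\sum_{i:\,(a,b,i)\in\F}c_{abi}\,z^i\]
for some real numbers $c_{abi}$, which may be zero.
\end{definition}

Orders and costs are additive under direct sums. To a matrix $P$ as above we associate the $N\times N$ matrix $M(P)$, known in control theory as a controller form \cite{Kai}. Its rows and columns are indexed by the pairs $(a,i)$ with $0\leq i<\ell_a$, in lexicographic order. We call $(a,0),\ldots,(a,\ell_a-1)$ the $a$-th \emph{chain}. The entries are as follows:
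\begin{itemize}
\item for $i<\ell_a-1$, row $(a,i)$ has a \emph{chain entry} $1$ in column $(a,i+1)$;
\item for $(a,b,i)\in\F$, row $(a,\ell_a-1)$ has the \emph{free entry} $c_{abi}$ in column $(b,i)$;
\item all other entries are zero.
\end{itemize}

\begin{lemma}\label{lem:lin}
$\det(zI-M(P))=\det P(z)$.
\end{lemma}

\begin{proof}
In $zI-M(P)$, for each $b$ and each $i\geq1$, add $z^i$ times column $(b,i)$ to column $(b,0)$. The new column $(b,0)$ has the entry $P_{ab}(z)$ in row $(a,\ell_a-1)$ for each $a$, and it is zero in all other rows. Those other rows and the columns $(b,i)$ with $i\geq1$ form a triangular matrix with $-1$ on its diagonal. Hence the two determinants agree up to sign. Both are monic, so they are equal.
\end{proof}

For the matrix $P=\Delta(z)-K$ of Example~\ref{ex:k2} we obtain
\[M(P)=\begin{bmatrix}-4&-2&0&-1\\0&0&1&0\\-6&-3&0&-2\\3&2&0&0\end{bmatrix}.\]
The chain entry in the second row records the force $x_{-2,0}\to x_{-1,1}$. In general, all but $2k-1$ of the $k^2$ rows of $M(\Delta-K)$ record a force and have a single nonzero entry.

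\section{Potentially stable patterns}\label{sec:stable}

To use Lemma~\ref{lem:fast}, we give each intermediate value in the product $L_D\cdots L_1$ a vertex of its own. Such a vertex introduces a delay and a new eigenvalue. A large negative loop makes both harmless, as in the theory of singular perturbations \cite{KKO}. The smallest instance already shows the mechanism.

\begin{example}
Replace $\Delta(z)-K$ by the $1\times1$ matrix $z+1$, and factor $K=-1$ as $L_2L_1$ with $L_1=1$ and $L_2=-1$. For $\mu>0$ consider
\[P_\mu(z)=\begin{bmatrix}z&0&-1\\-\mu L_1&z+\mu&0\\0&-\mu L_2&z+\mu\end{bmatrix}.\]
Then
\[\det P_\mu(z)=(z+\mu)^2\Big(z-\Big(\frac{\mu}{z+\mu}\Big)^2K\Big)=z^3+2\mu z^2+\mu^2z+\mu^2.\]
The middle factor tends to $z+1$ as $\mu\to\infty$. By the Routh--Hurwitz criterion, $M(P_\mu)$ is stable exactly when $\mu>1/2$.
\end{example}

\begin{theorem}\label{thm:stable}
There is a constant $C$ such that, for all $n\geq2$,
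\[m_n\leq n+C\sqrt n\log n.\]
In particular, $m_n/n\to1$, and $m_n<\lceil3n/2\rceil$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
A small perturbation of $-I$ along a Hamilton cycle shows that $m_n\leq2n$, so we may assume that $n$ is large. We build the matrix in four phases.

{\bf Phase 1.} For $k\geq2$, let $K=K(f,g)$ with $f=(z+1)^k$ and $g=(z-1)^k$. By Lemma~\ref{lem:det},
\begin{equation}\label{eq:limit}
\det(\Delta(z)-K)=(z+1)^{k^2}.
\end{equation}
Write $K=L_D\cdots L_1$ as in Lemma~\ref{lem:fast}. Let $R_k=O(k\log k)$ be the total number of rows of $L_1,\ldots,L_D$.

{\bf Phase 2.} For $\mu>0$ define the block matrix
\[P_\mu(z)=\begin{bmatrix}
\Delta(z)&&&-I\\
-\mu L_1&(z+\mu)I&&\\
&\ddots&\ddots&\\
&&-\mu L_D&(z+\mu)I
\end{bmatrix}.\]
It has a shape of order $k^2+R_k$ and cost $O(k\log k)$. Taking the Schur complement of the last $D$ diagonal blocks, we get
\begin{equation}\label{eq:schur}
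\det P_\mu(z)=(z+\mu)^{R_k}\det\Big(\Delta(z)-\Big(\frac{\mu}{z+\mu}\Big)^DK\Big)\qquad(z\neq-\mu).
\end{equation}

{\bf Phase 3.} Let $\operatorname{Re}z\geq0$. Then $|\mu/(z+\mu)|\leq1$. If $|z|\geq1+\|K\|$, every singular value of $\Delta(z)$ exceeds $\|K\|$, so the last determinant in \eqref{eq:schur} is nonzero for every $\mu$. On the compact half-disc where $\operatorname{Re}z\geq0$ and $|z|\leq1+\|K\|$, this determinant converges uniformly to \eqref{eq:limit} as $\mu\to\infty$, and the limit has no zero there. Hence we can fix $\mu$ so that all roots of $\det P_\mu$ have negative real part.

{\bf Phase 4.} Choose the largest $k$ with $k^2+R_k\leq n$. Then $k\leq\sqrt n$, and
\[s:=n-k^2-R_k<2k+1+R_{k+1}=O(\sqrt n\log n).\]
The matrix $P=P_\mu\oplus(z+1)I_s$ has a shape of order $n$ and cost $O(\sqrt n\log n)$. By Lemma~\ref{lem:lin}, $M(P)$ is stable.

Consider the $n$ positions $(1,2),(2,3),\ldots,(n-1,n),(n,1)$ of $M(P)$. They include the positions of all chain entries. Replace each zero in these positions by a small nonzero number. Stability is an open condition, so the new matrix is stable, and it is irreducible because its digraph has a Hamilton cycle. Each nonzero entry outside this cycle is a free entry. The sign pattern of the new matrix therefore has $n+O(\sqrt n\log n)$ nonzero entries.
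\end{proof}

\section{Patterns in $\PP_{n,d}$}\label{sec:few}

The proof of Theorem~\ref{thm:stable} moves the eigenvalues slightly, and its sign pattern depends on the polynomial that we start with. The next two lemmas remove these defects. In the first, the added vertices leave the eigenvalues from Lemma~\ref{lem:det} unchanged, and the eigenvalues that they contribute can be prescribed.

\begin{lemma}\label{lem:power}
There is a constant $c$ with the following property. For each $k\geq2$ there are an even integer $h_k$ and a shape of order $k^2+h_k$ and cost $\gamma_k$, with
\[h_k+2\gamma_k\leq ck\log^2k,\]
such that, for all real monic $f$ of degree $k$ and $q$ of degree $h_k$, some polynomial matrix of this shape has determinant $f^kq$.
\end{lemma}

\begin{proof}
Let $K=K(f,(z-1)^k)=L_D\cdots L_1$ as in Lemma~\ref{lem:fast}. Let $\Pi$ be the diagonal $0$-$1$ matrix that has a one exactly where the exponent in $\Delta(z)$ exceeds $2D$. At most $4D$ diagonal entries of $\Pi$ are zero.

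For $j=1,\ldots,D$, let $H_j$ be a diagonal matrix with as many rows as $L_j$, whose diagonal entries are real monic polynomials of degree $2(D+1-j)$. Let $h_k$ be the sum of all these degrees. It is even, it depends only on $k$, and $h_k=O(kD^2)$. Since the degrees are even, we can choose the entries so that $\prod_j\det H_j=q$. Define
\[P(z)=\begin{bmatrix}
\Delta(z)-K(I-\Pi)&&&&-I\\
-H_1L_1\Pi&H_1&&&\\
&-H_2L_2&H_2&&\\
&&\ddots&\ddots&\\
&&&-H_DL_D&H_D
\end{bmatrix}.\]
Factor $H_j$ out of its block row for each $j$, and take a Schur complement. By Lemma~\ref{lem:det},
\[\det P=q\cdot\det\big(\Delta-K(I-\Pi)-L_D\cdots L_1\Pi\big)=q\cdot\det(\Delta-K)=f^kq.\]

We check that in each column the diagonal entry is monic and has larger degree than all other entries.
\begin{itemize}
\item In a column of the first block where $\Pi$ has a one, the diagonal entry has degree greater than $2D$, and the other entries have degree at most $2D$.
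\item In the remaining columns of the first block, the diagonal entry has positive degree, and the other entries are constant.
\item In the columns of $H_j$, the diagonal entry has degree $2(D+1-j)$, and the other entries have degree at most $2(D-j)$.
\end{itemize}
Hence $P$ has a shape of order $k^2+h_k$. We let $\F$ consist of all coefficients that can be nonzero, other than the leading coefficients on the diagonal. By Lemma~\ref{lem:fast}, this set can be taken to depend only on $k$. The blocks $K(I-\Pi)$ and $-I$ contribute $O(kD)$ coefficients, and each of the other $D$ block rows contributes $O(kD)$. Since $P$ has $O(kD)$ rows, the cost is $O(kD^2)=O(k\log^2k)$.
\end{proof}

The second lemma fixes the signs. We hide each free entry under a large nilpotent $2\times2$ block that has no effect on the spectrum. This is a local version of the observation that a potentially nilpotent sign pattern without zeros is spectrally arbitrary \cite{Per}.

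\begin{lemma}\label{lem:signs}
Fix a shape of order $N$ and cost $\gamma$, and an integer $s$ with $2\gamma\leq s\leq N$. There is an irreducible sign pattern $\A$ of order $N+s$, with $e(\A)\leq N+16s$, that allows $q\cdot\det P$ for every $P$ of the given shape and every real monic $q$ of degree $s$.
\end{lemma}

\begin{proof}
Choose a set $W=\{i_1,\ldots,i_s\}$ of $s$ indices of $M(P)$ that contains the first and the last index of every chain, and the column index of every free entry. This is possible since $2r+|\F|\leq2\gamma\leq s\leq N$. Every free entry lies in $W\times W$. Let $\Omega\subseteq W\times W$ consist of
\begin{itemize}
\item the positions of the free entries,
\item the positions of the chain entries that lie in $W\times W$, and
\item the pairs $(i_t,i_{t+1})$ for $1\leq t<s$ and $(i_s,i_t)$ for $1\leq t\leq s$.
\end{itemize}
Then $|\Omega|\leq|\F|+3s$. Both $W$ and $\Omega$ are chosen from the shape alone.

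Write $M(P)=[m_{ij}]$. Let $T=[t_{ij}]$ be the companion matrix of $q$, with rows and columns indexed by $i_1,\ldots,i_s$. Let $E$ be the $s\times N$ matrix, with rows indexed by $W$, that has ones in the positions in $\Omega$ and zeros elsewhere. For every $\tau>0$, the matrix
\[M_\tau=\begin{bmatrix}M(P)&0\\\tau E&T\end{bmatrix}\]
has characteristic polynomial $q\cdot\det P$, by Lemma~\ref{lem:lin}.

Each $i\in W$ now labels a pair of rows and columns of $M_\tau$, one in each diagonal block. Apply the similarity that acts as $S=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ on each such pair and as the identity elsewhere. For $(i,j)\in\Omega$, the $(i,j)$-block becomes
\[S\begin{bmatrix}m_{ij}&0\\\tau&t_{ij}\end{bmatrix}S^{-1}=\frac\tau2\begin{bmatrix}1&1\\-1&-1\end{bmatrix}+S\begin{bmatrix}m_{ij}&0\\0&t_{ij}\end{bmatrix}S^{-1},\]
which has the sign pattern $\left[\begin{smallmatrix}+&+\\-&-\end{smallmatrix}\right]$ when $\tau$ is large. For $(i,j)\in(W\times W)\setminus\Omega$ the block is zero. Every nonzero entry of $M(P)$ outside $W\times W$ is a chain entry. It becomes two positive entries if one of its indices lies in $W$, and it is unchanged otherwise. There are no other nonzero entries.

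So for large $\tau$ we obtain a sign pattern $\A$ that does not depend on $P$ or $q$. At most $2s$ chain entries have exactly one index in $W$, and $4|\F|\leq2s$. Hence
\[e(\A)\leq4(|\F|+3s)+N+2s\leq N+16s.\]

The blocks $(i_1,i_2),\ldots,(i_{s-1},i_s),(i_s,i_1)$ have no zero entries, so all $2s$ vertices labelled by $W$ lie in one strong component. Every other vertex lies on a chain that starts and ends in $W$. Therefore $\A$ is irreducible.
\end{proof}

\begin{theorem}\label{thm:few}
There is a constant $C$ such that, for all $n\geq3$ and $1\leq d\leq n$,
\[n+d-1\leq e_{n,d}\leq n+C(\sqrt n+d\log n)\log^2n.\]
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:dim}. For the upper bound, let $c$ be the constant of Lemma~\ref{lem:power}, and put
\[Y=\big\lceil c\,(16\sqrt n+2d\log n)\log^2n\big\rceil.\]
If $Y+2d+4>n/2$, then the bound follows from the irreducible spectrally arbitrary patterns with $2n$ nonzero entries in \cite{BMOV}. So we assume that $Y+2d+4\leq n/2$.

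{\bf Phase 1.} We choose the block sizes, using only $n$ and $d$. Let $t_0=n-Y$. As long as $t_{i-1}\geq2(2+d)$, let $k_i$ be the largest even integer with $k_i(k_i+d)\leq t_{i-1}$, and put $t_i=t_{i-1}-k_i^2$. The process stops after $u\geq1$ steps, with $0\leq t_u<2d+4$. All the $k_i$ lie between $2$ and $\sqrt n$.

Let $\kappa$ be a power of two with $2\leq\kappa\leq\sqrt n$, and consider the steps with $\kappa\leq k_i<2\kappa$. In such a step, the maximality of $k_i$ gives
\[t_{i-1}<(k_i+2)(k_i+2+d)\leq2\kappa(2\kappa+d),\]
and $t_i\leq t_{i-1}-\kappa^2$. So there are at most $4+2d/\kappa$ such steps, and their values of $k_i$ add up to at most $8\kappa+4d$. Summing over $\kappa$, we obtain
\begin{equation}\label{eq:sum}
k_1+\cdots+k_u\leq16\sqrt n+2d\log n.
\end{equation}

{\bf Phase 2.} We choose the pattern. Take the direct sum of the shapes of Lemma~\ref{lem:power} for $k_1,\ldots,k_u$. It has order $N=\sum_i(k_i^2+h_{k_i})$ and cost $\gamma=\sum_i\gamma_{k_i}$. By \eqref{eq:sum}, we have $\sum_ih_{k_i}+2\gamma\leq Y$. Put
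\[s=n-N=Y+t_u-\sum_ih_{k_i}.\]
Then $2\gamma\leq s\leq Y+2d+4\leq n/2$, and so $s\leq N$. Lemma~\ref{lem:signs} gives an irreducible sign pattern $\A$ of order $n$ with
\[e(\A)\leq N+16s=n+15s\leq n+15(Y+2d+4).\]
This is within the required bound. It remains to show that $\A\in\PP_{n,d}$.

{\bf Phase 3.} We factor the target polynomial. Let $p_0$ be real and monic of degree $n$, with at most $d$ distinct roots. Suppose that we have found a real monic factor $p_{i-1}$ of $p_0$ of degree $t_{i-1}+Y$, where $i\leq u$. Write $p_{i-1}=\prod_\lambda(z-\lambda)^{n_\lambda}$. The polynomial $\prod_\lambda(z-\lambda)^{\lfloor n_\lambda/k_i\rfloor}$ is real, and its degree is at least
\[\frac{t_{i-1}+Y}{k_i}-d\geq k_i.\]
As $k_i$ is even, it has a real monic factor $f_i$ of degree $k_i$. Then $f_i^{k_i}$ divides $p_{i-1}$, and the quotient $p_i$ has degree $t_i+Y$.

The last quotient $p_u$ has degree $s+\sum_ih_{k_i}$, and each $h_{k_i}$ is even. Hence $p_u=q\,q_1\cdots q_u$, where the factors are real and monic, $\deg q=s$ and $\deg q_i=h_{k_i}$.

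{\bf Phase 4.} By Lemma~\ref{lem:power}, for each $i$ there is a matrix $P_i$ of the $i$-th shape with $\det P_i=f_i^{k_i}q_i$. For $P=P_1\oplus\cdots\oplus P_u$ we have $q\cdot\det P=p_0$. By Lemma~\ref{lem:signs}, the pattern $\A$ allows $p_0$.
\end{proof}

\section{Further Examples of Sparse Patterns}\label{sec:further}

We conclude with two applications of Theorem~\ref{thm:few}, for different ranges of $d$.

\begin{corollary}\label{cor:inertia}
For every $n\geq5$ there is an irreducible refined inertially arbitrary sign pattern of order $n$ with $n+O(\sqrt n\log^2n)$ nonzero entries.
\end{corollary}

\begin{proof}
The polynomial $(z-1)^{n_+}(z+1)^{n_-}z^{n_0}(z^2+1)^{n_p}$ has at most five distinct roots, so every pattern in $\PP_{n,5}$ is refined inertially arbitrary.
\end{proof}

The next corollary shows that the lower bound $2n-1$ for spectrally arbitrary patterns depends on realising every spectrum exactly. If a small error is permitted, about half as many entries suffice.

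\begin{corollary}
For every $n\geq3$ there is an irreducible sign pattern $\A$ of order $n$, with $e(\A)=n+O(\sqrt n\log^3n)$, that has the following property. If $\lambda_1,\ldots,\lambda_n$ are the roots of a real monic polynomial of degree $n$ and $\rho=\max_i|\lambda_i|$, then some matrix in $Q(\A)$ has eigenvalues $\lambda_1',\ldots,\lambda_n'$ with
\[|\lambda_i'-\lambda_i|\leq n^{-1/4}\rho\qquad\text{for }i=1,\ldots,n.\]
\end{corollary}

\begin{proof}
Let $d=\min\{n,\lceil25\sqrt n\,\rceil\}$, and choose $\A\in\PP_{n,d}$ as in Theorem~\ref{thm:few}. If $\rho=0$, take $\lambda_i'=0$. Otherwise, obtain $\lambda_i'$ by rounding the real and imaginary parts of $\lambda_i$ towards zero to integer multiples of $n^{-1/4}\rho/2$. The new list is closed under conjugation, and it has at most $(4n^{1/4}+1)^2\leq25\sqrt n$ distinct members. Hence $\A$ allows $\prod_i(z-\lambda_i')$.
\end{proof}

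Lemma~\ref{lem:log} and Theorem~\ref{thm:stable} determine the leading term of $m_n$, but not the second term. They give
\[\log(n+1)-1\leq m_n-n\leq C\sqrt n\log n,\]
and we do not know whether $m_n-n$ grows like a power of $n$. Our construction with $2k-1$ chains reaches degree $k^2$. A natural next question is whether a determinant $\det(\diag(z^{\ell_1},\ldots,z^{\ell_r})-K)$, with $K$ a real matrix, can have all its roots in the open left half-plane when $\ell_1+\cdots+\ell_r$ is much larger than $r^2$. The smallest order for which \eqref{eq:conj} fails also remains to be found.

\end{document}
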